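\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Thermodynamics of low-dimensional bosons with three-body interaction beyond the ring approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-channel model of bosons with three-body interaction, whose equation of state was known exactly only through the third order in fugacity. For every dimension $1\le d<2$, we write each virial coefficient $B_N$ as a series of nonnegative terms and prove that it converges at any temperature and any finite inter-channel coupling $g$. The ring approximation is a strict lower bound for all $N\ge4$, and $B_4$ is worked out explicitly. We show that $\ln B_N$ grows as $N^{(4-d)/(2-d)}$, so the virial expansion has zero radius of convergence. In one dimension, we obtain the exact leading large-$N$ free energy at fixed density. The heat capacity has a first-order peak at $T_c=e_*mg^2N^2/\ln N$, where $9.53\times10^{-4}<e_*<9.58\times10^{-4}$.
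\end{abstract}

\maketitle

\section{Introduction}

Effective three-body forces accompany the confinement of atoms to low dimensions \cite{Mazets}, and they can be made dominant by tuning the pair interaction to zero \cite{Petrov,Hammond}. The bound states of such systems are well studied. One-dimensional bosons with a contact three-body attraction form universal clusters \cite{Sekino,Nishida,Guijarro}, and Sekino and Nishida \cite{Sekino} found a binding energy that grows exponentially with $N^2$. A finite range can be included through a closed-channel trimer. This two-channel model was proposed for bosons in Ref.~\cite{PHP}, where its four-body problem was solved numerically.

Much less is known at finite temperatures. The virial expansion of three-component fermions with three-body forces was considered in Refs.~\cite{Maki,Czejdo}. For bosons, Polkanov and Pastukhov \cite{PP} summed the ring diagrams of the two-channel model. Their grand potential is exact through the third virial coefficient. It gives a positive compressibility and a maximum of the heat capacity caused by the dissociation of trimers. They also noted that a collapsed state lies below the gas at absolute zero. The size of the omitted diagrams, and the equilibrium thermodynamics of the model, were left open.

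The present article treats the same model without this approximation. For all $1\le d<2$, we obtain every virial coefficient as a convergent series [Eqs.~(\ref{BN})--(\ref{upper})] and find its order of growth [Eq.~(\ref{growth})]. For $d=1$, we determine the large-$N$ free energy and heat capacity [Eqs.~(\ref{F}) and (\ref{CV})]. The transition found here is a counterpart of the soliton--gas transition of the attractive Lieb--Liniger model, described by Herzog, Olshanii and Castin \cite{HOC} and by Weiss \cite{Weiss} with the help of its known spectrum. An $N^3$ binding energy was also obtained, in the mean-field approximation, for three-dimensional bosons at a narrow two-body resonance \cite{WPS}. No exact spectrum is available in our case, and the validity of the mean-field energy has to be proved.

\section{Formulation}
\subsection{Two-channel model}

With $\hbar=m=k_B=1$, the Hamiltonian of Refs.~\cite{PHP,PP} in a periodic volume $L^d$ is
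\begin{align}\label{H}
&H=H_0+\delta_aN_c-A-A^\dagger,\qquad
H_0=\sum_{\bf p}\varepsilon_{\bf p}\Big(b^\dagger_{\bf p}b_{\bf p}+\tfrac13c^\dagger_{\bf p}c_{\bf p}\Big),\nonumber\\
&A=\frac{g}{3!L^d}\sum_{{\bf p}_1,{\bf p}_2,{\bf p}_3}e^{-aw}\,c^\dagger_{\bf P}b_{{\bf p}_1}b_{{\bf p}_2}b_{{\bf p}_3}.
\end{align}
Here $\varepsilon_{\bf p}=p^2/2$, ${\bf P}={\bf p}_1+{\bf p}_2+{\bf p}_3$, and $w=\sum_i\varepsilon_{{\bf p}_i}-\varepsilon_{\bf P}/3$ is the relative energy of three atoms. The sign of the coupling has been changed by $c\to-c$, and $0<g<\infty$. The number $N_c$ counts trimers, and the total particle number $N$, in which a trimer counts three times, is conserved. We use a Gaussian ultraviolet cutoff, removed as $a\to0$. The detuning is
\begin{equation}
\delta_a=\frac{\kappa}{\Gamma(d)}\int_0^\infty\frac{dw\,w^{d-1}e^{-2aw}}{w+|\epsilon_\infty|},\qquad
\kappa=\frac{g^2}{6(2\sqrt3\pi)^d},
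\end{equation}
where $\epsilon_\infty<0$ is the three-body energy at broad resonance. As in Ref.~\cite{PP}, a fractional $d$ is defined by continuation of the momentum integrals.

Let $D(t)$ be the imaginary-time vacuum propagator of a trimer at rest. For $a\to0$, its Laplace transform is
\begin{equation}
\hat D(s)=\left[s-\kappa\,\Gamma(1-d)\left(s^{d-1}-|\epsilon_\infty|^{d-1}\right)\right]^{-1},
\end{equation}
which becomes $[s+\kappa\ln(s/|\epsilon_\infty|)]^{-1}$ in $d=1$. The pole at $s=|\epsilon_g|$, with residue $Z>0$, is the three-body bound state. The spectral weight is positive, lies at energies $E\ge\epsilon_g$, and integrates to one because $s\hat D(s)\to1$ at large $s$. Therefore
\begin{equation}\label{D}
Ze^{|\epsilon_g|t}\le D(t)\le e^{|\epsilon_g|t},\qquad D(0_+)=1.
\end{equation}

\subsection{Finite-temperature consideration}

Let ${\cal Z}_N$ be the canonical partition function at $T=1/\beta$. Define the cluster weights $W_N$ by the identity of formal power series
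\begin{equation}\label{cluster}
\sum_{N\ge0}{\cal Z}_Nz^N=\exp\sum_{N\ge1}W_Nz^N .
\end{equation}
The virial coefficients in $p=T\lambda^{-d}\sum_NB_Nz^N$, with $\lambda=\sqrt{2\pi\beta}$, are the limits of $\lambda^dW_N/L^d$ as $L\to\infty$ and then $a\to0$.

At $a>0$ and fixed $N$, the operator $A$ is bounded. Perturbation theory thus converges, and $W_N$ is a sum of connected diagrams. A diagram of order $g^{2k}$ has $k$ \emph{decays} (trimer into atoms) and $k$ \emph{mergers} (atoms into trimer). We measure their times in units of $\beta$, so $\tau\in[0,1)$, and expand each thermal propagator in $z$, as in Ref.~\cite{Leyronas}. Each directed line then has a \emph{length} $\ell>0$, equal modulo one to the time difference of its ends. It carries the factor $e^{-\beta\ell E}$, with $E$ its bare energy. The power of $z$ is
\begin{equation}\label{length}
N=\sum_{\rm atom\ lines}\ell+3\sum_{\rm trimer\ lines}\ell .
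\end{equation}
Since the vertices conserve the particle number, the lines that cross any given time carry $N$ particles in total.

Every diagram is positive, and its integrand is a centered Gaussian $e^{-q\cdot{\cal Q}q/2}$ in the $2k+1$ loop momenta. In $d=1$, Poisson summation shows that its contribution to $W_N/L$ depends on $L$ only through the factor $\sum_{\bf j}e^{-L^2{\bf j}\cdot{\cal Q}^{-1}{\bf j}/2}$, with ${\bf j}\in\mathbb Z^{2k+1}$. Hence
\begin{equation}\label{mono}
W_N>0,\qquad W_N(L)/L\ \ \text{decreases with }L\qquad(d=1).
\end{equation}

We now pass to infinite volume. Call a \emph{vacuum bubble} three atom lines of equal length that join one decay to one merger. Apart from the free loops and the closed chains of vacuum bubbles, every diagram arises in exactly one way by inserting such bubbles into the trimer lines of a diagram that has none. The insertions sum to $D$. After the Gaussian integrations, we obtain
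\begin{align}
B_N&=\sum_{k\ge0}B_N^{(k)},\label{BN}\\
B_N^{(k)}&=\frac1{(k!)^2}\left[\frac{x}{36(2\pi)^d}\right]^k{\sum}'\int_{[0,1)^{2k}}d\tau\;U^{-d/2}\prod_{\rm trimer\ lines}D(\beta\ell)\qquad(k\ge1),\label{Bk}
\end{align}
where $x=g^2\beta^{2-d}$. The primed sum runs over connected Wick pairings of the labeled vertices and over lengths obeying (\ref{length}), with vacuum bubbles excluded. The Gaussian determinant is the graph polynomial \cite{BW}
\[
U=\sum_{\cal T}\prod_{i\notin{\cal T}}\sigma_i,
\]
where ${\cal T}$ runs over spanning trees, $\sigma_i=\ell_i$ for atoms, and $\sigma_i=\ell_i/3$ for trimers.

The term $B_N^{(0)}$ equals $N^{-1-d/2}$, plus $3^{d/2}j^{-1-d/2}\zeta(j\beta)$ from the closed chains when $N=3j$. Here $\zeta(t)$ is the inverse Laplace transform of $-\partial_s\ln\hat D(s)$, that is,
\[
\zeta(t)=\frac t\pi\int_{\epsilon_g}^\infty dE\,e^{-tE}\arg\hat D^{-1}(-E+i0_+).
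\]
The argument lies in $[0,\pi]$, so $0<\zeta(t)\le e^{|\epsilon_g|t}$.

The ring approximation keeps the diagrams in which each decay sends all three atoms to a single merger. The numerics of Ref.~\cite{PP} also drops the Bose factors in the bubble, which leaves only $B_N^{(0)}$.

\section{Analytical results}
\subsection{Convergence of the series for $B_N$}

In Secs.~III\,A--III\,C, the letters $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. Our first result is that, for all $N$, $k$ and $T$,
\begin{equation}\label{upper}
0\le B_N^{(k)}\le C^Ne^{N\beta|\epsilon_g|/3}\,\frac{\left(CxN^{4-d}\right)^k}{(k!)^{2-d}} .
\end{equation}
The proof orders the lines by length, as is customary in bounds on Feynman amplitudes \cite{Hepp,dCR}, and then uses the conservation of $N$ to count diagrams.

\emph{Bound on one diagram.} Let ${\cal T}$ be a spanning tree of least total length. It has $2k-1$ of the $4k$ lines. For $0<r<1$, keep all vertices but only the lines with $\ell\le r$. By minimality, ${\cal T}$ restricts to a spanning tree of every resulting connected component. Suppose a component has $V$ vertices, $I$ lines and $X=4V-2I$ unused legs. It then contains $V-1$ tree lines and $V+1-X/2$ other lines. The latter outnumber the former only if $X\le2$, and then by at most two.

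A component with $X\le2$ contains a directed cycle. Otherwise its vertices could be ordered so that all its lines point forward. The incoming legs of the first vertex and the outgoing legs of the last one would be unused. Since $X\le2$, the first vertex would be a decay, and no other incoming leg would be unused. The second vertex would thus be a merger that receives all three atoms from the first. These three lengths agree modulo one and are smaller than one. They would form a vacuum bubble, which is excluded.

The length of a directed cycle is a positive integer, while the kept lines have total length at most $4kr$. So at most $4kr$ components have $X\le2$, and
\[
\#\{i\notin{\cal T}:\ell_i\le r\}-\#\{i\in{\cal T}:\ell_i\le r\}\le8kr .
\]
Integration with $\int_0^1dr/r$ gives $\prod_{i\notin{\cal T}}\min(\ell_i,1)\ge e^{-8k}\prod_{i\in{\cal T}}\min(\ell_i,1)$. We retain only the term ${\cal T}$ in $U$, and use $\min(\ell,1)\ge\ell e^{-\ell}$ together with (\ref{length}). The result is
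\begin{equation}\label{U}
U\ge(3e^8)^{-k}e^{-N}\prod_{i\in{\cal T}}\ell_i .
\end{equation}

\emph{Number of diagrams.} A tree, together with the legs it uses, can be encoded by traversing it from a fixed root. At each of the $8k$ legs, one records whether a new tree line is attached and to which leg it leads. This leaves at most four options per leg. Including the vertex labels, there are at most $C^k(k!)^2$ trees. For a given tree, we integrate over the time of the root and the $2k-1$ tree lengths. These variables fix all vertex times, with unit Jacobian.

It remains to attach $2k+1$ lines. First assign to each free outgoing leg the number of times its line crosses $\tau=0$. These numbers add up to at most $N$, so there are at most $2^{N+2k+1}$ assignments. Next, visit the free incoming legs in order of increasing time $\tau$. The line ending on such a leg must be still unattached, and must either cross time zero or be emitted before $\tau$. In any admissible completion, all these candidates are in flight just before $\tau$. There are thus at most $N$ of them, and at most $N^{2k+1}$ completions.

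Finally, with $\alpha=1-d/2>0$,
\[
\int_{\sum\ell_i\le N}\prod_{i\in{\cal T}}\frac{d\ell_i}{\ell_i^{d/2}}
=\frac{\left[\Gamma(\alpha)N^\alpha\right]^{2k-1}}{\Gamma\big(1+(2k-1)\alpha\big)}
\le\frac{C^kN^{(2-d)k}}{(k!)^{2-d}} .
\]
By (\ref{D}) and (\ref{length}), $\prod D\le e^{N\beta|\epsilon_g|/3}$. Multiplying these estimates proves (\ref{upper}). The same bound justifies the limit $a\to0$ in (\ref{Bk}) by dominated convergence, since the form factors do not exceed one and the cutoff versions of $D$ and $\epsilon_g$ converge.

Thus every $B_N$ is finite with no counterterm other than the detuning, and the truncation error of (\ref{BN}) decreases faster than any geometric sequence. Any partial sum of diagrams is a lower bound. For each $N\ge4$ there are non-ring diagrams with $k=2$, so
\begin{equation}
B_N>B_N^{\rm ring}\qquad(N\ge4).
\end{equation}

\subsection{Fourth virial coefficient}

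For $N=4$, atom--trimer intervals of durations $t'_j$ alternate with four-atom intervals of durations $t_j$. Since vacuum bubbles are excluded, each merger absorbs the previous spectator atom. This is the exchange process behind the four-body equation of Ref.~\cite{PHP}. It admits $3\cdot3\cdot2$ pairings and so has weight $g^2/2$.

Let $q_j$ be the momentum of the $j$th spectator in the center-of-mass frame, with $q_{k+1}=q_1$. The kinetic energies define a $k\times k$ matrix ${\cal M}$ by
\[
q\cdot{\cal M}q=\sum_{j=1}^k\left[\tfrac23t'_jq_j^2+t_j\left(\tfrac34q_j^2+\tfrac12q_jq_{j+1}+\tfrac34q_{j+1}^2\right)\right].
\]
The relative motion of the remaining pair of atoms gives $(4\pi\beta t_j)^{-d/2}$. The center of mass gives $2^d$, and the cyclic symmetry gives $1/k$. Hence $B_4=4^{-1-d/2}+\sum_{k\ge1}B_4^{(k)}$, with
\begin{equation}\label{B4}
B_4^{(k)}=\frac{2^d}{k}\left[\frac{x}{2(4\pi)^d}\right]^k\int_0^\infty\prod_{j=1}^k\frac{dt_j\,dt'_j\,D(\beta t'_j)}{t_j^{d/2}}\;
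\frac{\delta\big(1-\sum_j(t_j+t'_j)\big)}{(\det{\cal M})^{d/2}} .
\end{equation}
Only $k=1$ belongs to the ring approximation. The coefficient of $t_j$ in $q\cdot{\cal M}q$ is at least $\frac23q_j^2$, so $\det{\cal M}\ge\prod_j\frac23(t_j+t'_j)$. This yields the explicit bound
\begin{equation}\label{B4bound}
B_4^{(k)}\le\frac{2^de^{\beta|\epsilon_g|}}{k\,\Gamma\big((2-d)k\big)}
\left[\frac{(3/2)^{d/2}\,\Gamma(2-d)\,x}{(2-d)(4\pi)^d}\right]^k .
\end{equation}

At high temperatures $D\to1$, and in $d=1$ the first two integrals are elementary. For $k=1$, $\det{\cal M}=\frac23(1+2t_1)$. For $k=2$, with $t=t_1+t_2$,
\[
\det{\cal M}=\left(\tfrac23t'_1+\tfrac34t\right)\left(\tfrac23t'_2+\tfrac34t\right)-\tfrac1{16}t^2 .
\]
Integration at fixed $t$ reduces the integral in (\ref{B4}) to $3\pi\int_0^1dt\,[\frac\pi2-\arctan\sqrt{2t}-\arctan\sqrt{t/2}]$. The terms $k\ge3$ are $O(x^3)$ by (\ref{B4bound}). Therefore, as $T\to\infty$,
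\begin{equation}
B_4^{\rm ring}-\frac18\simeq\frac{\sqrt3\ln(\sqrt2+\sqrt3)}{4\pi}\,\frac{g^2}{T},\qquad
B_4-B_4^{\rm ring}\simeq\frac{3\left(3\arctan\sqrt2+3\sqrt2-2\pi\right)}{128\pi}\,\frac{g^4}{T^2}.
\end{equation}

At low temperatures the omitted terms dominate, for every $d$. Put $\xi=\beta|\epsilon_g|\gg1$, take $k\le\xi/2$, and restrict (\ref{B4}) to $t_j\le1/\xi$. Then $\prod D\ge Z^ke^{\xi-k}$ and $\det{\cal M}\le({\rm tr}{\cal M}/k)^k\le(2/k)^k$. The $t'_j$ fill a volume of at least $2^{-k}/(k-1)!$. Since $x\propto\xi^{2-d}$, we get $B_4^{(k)}\ge e^{\xi}(c_1\xi/k)^{(1-d/2)k}$, with $c_1>0$ independent of $T$. Choosing $k$ as a small multiple of $\xi$, and bounding the ring term by (\ref{B4bound}), we find $B_4/B_4^{\rm ring}\ge e^{\Delta/T}$ for some $\Delta>0$. This agrees with the presence of a tetramer \cite{PHP}.

\subsection{High orders of the virial expansion}

For any fixed $g$, $\epsilon_\infty$ and $T$, and all sufficiently large $N$,
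\begin{equation}\label{growth}
c\le\frac{T\ln B_N}{g^{2/(2-d)}N^{(4-d)/(2-d)}}\le C .
\end{equation}
In the two dimensions studied in Ref.~\cite{PP}, the power of $N$ is $3$ for $d=1$ and $5$ for $d=1.5$. The upper bound follows by summing (\ref{upper}), with the help of $y^k/(k!)^{2-d}\le2^{-k}\exp[(2-d)(2y)^{1/(2-d)}]$.

For the lower bound, positivity allows us to keep a single family of diagrams, as in Jaffe's proof of the divergence of bosonic perturbation theory \cite{Jaffe}. Let $\nu=\lfloor N/3\rfloor\ge2$ and $k=\nu R$, with $R$ a positive integer. Divide the time circle into $2R$ equal windows that contain alternately $\nu$ decays and $\nu$ mergers. Join each window to the next by the shortest forward lines. Trimer lines follow an arbitrary permutation. The $i$th atom legs, $i=1,2,3$, are joined by permutations $\pi_i$ such that $\pi_1^{-1}\pi_2$ is a single cycle. Such a diagram is connected and has no vacuum bubble. To satisfy (\ref{length}), add $N-3\nu$ to the length of the first line of the earliest decay.

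Ordering the vertices in time cancels $(k!)^{-2}$ in (\ref{Bk}). The number of pairings times the time volume is
\[
\left[\frac{(\nu!)^4}{\nu}\right]^R\left[\frac{(2R)^{-\nu}}{\nu!}\right]^{2R}\ge\left(\frac{cN^2}{k}\right)^{2k}.
\]
There are at most $2^{4k}$ spanning trees, so the arithmetic--geometric mean inequality gives $U\le2^{4k}[N/(2k+1)]^{2k+1}$. By (\ref{D}), there is a constant $\mu_0$ with $D(t)\ge\frac12e^{-\mu_0t}$ for all $t$. Consequently,
\[
B_N\ge B_N^{(k)}\ge e^{-\beta\mu_0N}\left(\frac{cxN^{4-d}}{k^{2-d}}\right)^k .
\]
Take for $k$ the largest multiple of $\nu$ below $(cxN^{4-d})^{1/(2-d)}/e$. Then $k\gg N$ and $\ln B_N\ge(2-d)k-\beta\mu_0N$, which proves (\ref{growth}).

The fugacity series therefore diverges for every $z\ne0$. The density series of the pressure diverges too. If it converged, the relation $dp=nT\,d\ln z$ would make $z$ an analytic and invertible function of the density $n$ near zero, and $p$ would be analytic in $z$.

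\subsection{Free energy and heat capacity in one dimension}

Since the virial series diverges, we turn to the canonical ensemble. Define
\begin{equation}\label{estar}
-e_*=\inf\left\{{\cal E}[u,v]:\int\left(|u|^2+3|v|^2\right)=1\right\},\qquad
{\cal E}=\int_{\mathbb R}\left(\frac{|u'|^2}2+\frac{|v'|^2}6-\frac13{\rm Re}\,\bar vu^3\right).
\end{equation}
Let $d=1$ and $N\to\infty$ at fixed $g$, $\epsilon_\infty$ and $n=N/L$. We show that the free energy $F=-T\ln{\cal Z}_N$ obeys
\begin{equation}\label{F}
\frac{F}{g^2N^3}\to-\max(e_*,\theta)\qquad\text{whenever}\qquad\frac{T\ln N}{g^2N^2}\to\theta\in[0,\infty).
\end{equation}
This includes every fixed temperature, as well as the ground-state energy $E_N\simeq-e_*g^2N^3$. In the proof we choose units with $g=1$, and constants may depend on all fixed parameters. The estimates are uniform in $0<a\le N^{-3}$, so the cutoff may be removed first.

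\emph{Energy bounds.} Let $A_Q$ be the part of $A$ in which all four momenta are at most $QN$ in modulus, with $Q\ge1$. In the Appendix we construct, for every $L\ge1/N$, an operator $G$ on the $N$-particle space with $\|G\|\le N^{-5}/2$. For every state $\psi$, the vector $\phi=(1-G)\psi$ satisfies
\begin{equation}\label{key}
\left|\langle\psi,H\psi\rangle-\langle\phi,(H_0-A_Q-A_Q^\dagger)\phi\rangle\right|
\le\frac CQ\langle\phi,H_0\phi\rangle+C_QN^2\ln^2(2N)\,\|\phi\|^2 .
\end{equation}
The constants do not depend on $N$, $L$ or $a$, and $C$ does not depend on $Q$.

For an upper bound on $E_N$, choose real, nearly minimizing $u,v$ whose Fourier transforms are smooth and compactly supported. Put $j$ trimers in the normalized mode $v(Nx)$ and $N-3j$ atoms in the normalized mode $u(Nx)$, both periodized. Let $\phi$ be the equal-weight superposition of these states over $|j-N\int v^2|\le\sqrt N$. For large $Q$, the second expectation value in (\ref{key}) is $N^3({\cal E}[u,v]+o(1))$. Since $Q$ is arbitrary, $\limsup E_N/N^3\le-e_*$.

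A lower bound is needed only on a small ring, $L=M/N$, with $M$ large and fixed. There $A_Q$ involves a fixed number of modes, on which $e^{-aw}\to1$. Fix a small $\eta>0$ and drop the kinetic energy of all other modes. The operator $N^{-3}[(1-2\eta)H_0-A_Q-A_Q^\dagger]$ is then a polynomial in finitely many $b_p/\sqrt N$, $c_p/\sqrt N$ and their adjoints, with convergent coefficients. Antinormal ordering changes it by $O(1/N)$. Its expectation value is thus, up to $o(1)$, the average of the classical energy over a positive coherent-state distribution \cite{LSY}. This distribution has bounded moments and concentrates on $\int(|u|^2+3|v|^2)\le1$.

The classical energy is (\ref{estar}) on a ring of length $M$, with the gradient terms multiplied by $1-2\eta$. Its minimizers have bounded kinetic energy, because $\int|u^3v|\le\|u\|_\infty^2\le M^{-1}+2\|u'\|_2$. Some unit arc therefore carries only $O(1/M)$ of the norm and kinetic energy. Cutting the fields off smoothly on this arc changes the energy by $O(1/M)$ and produces fields on the line. By scaling, the classical minimum is at least $-e_*/(1-2\eta)-O(1/M)$.

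Given $\eta_1>0$, we now choose $\eta$ small, $Q\ge C/\eta$ and $M$ large. Equation (\ref{key}) then gives, for all $N$,
\[
\langle\psi,H\psi\rangle\ge\eta\langle\phi,H_0\phi\rangle-\left[(e_*+\eta_1)N^3+C\right]\|\psi\|^2,
\]
where the last constant covers small $N$. The map $\psi\mapsto\phi$ is invertible and $\|\phi\|\ge\|\psi\|/2$. The min--max principle, applied in the sector with $j$ particles, yields
\begin{equation}\label{smallring}
{\cal Z}_j(L=M/j)\le e^{\beta[(e_*+\eta_1)j^3+C]}\;{\rm Tr}_j\,e^{-\beta\eta H_0/4}.
\end{equation}

\emph{Partition function.} Let $T=\theta N^2/\ln N$ with $\theta>0$. Then $\lambda\ge1/N$ for large $N$, and $\ln(1/n\lambda)\simeq\ln N$. We have ${\cal Z}_N\ge e^{-\beta E_N}$. By (\ref{cluster}) and (\ref{mono}), also ${\cal Z}_N\ge W_1^N/N!\ge(n\lambda)^{-N}$. These two inequalities give $\limsup F/N^3\le-\max(e_*,\theta)$.

For the opposite inequality, bound the trace in (\ref{smallring}), for $j\le N$, by the ideal grand partition function at fugacity $y=j/2N$:
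\[
{\rm Tr}_j\,e^{-\beta\eta H_0/4}\le y^{-j}\exp\left[Cy\left(1+\frac{M}{j\lambda}\right)\right]\le C\left(\frac{2N}j\right)^j .
\]
The monotonicity (\ref{mono}) transfers the small-ring estimate to the actual ring $L=N/n$:
\[
W_j(L)\le\frac{jL}M\,W_j(M/j)\le\frac{jL}M\,{\cal Z}_j(M/j)\le CNj\left(\frac{2N}j\right)^je^{\beta(e_*+\eta_1)j^3}.
\]
For $j\le N/\ln N$, the exponential is $N^{o(1)j}$. For larger $j$, the same is true of $(2N/j)^j$. So, uniformly in $j\le N$,
\[
W_j\le CNj\,N^{(\omega+o(1))j},\qquad\omega=\max\left(1,\frac{e_*+\eta_1}{\theta}\right).
\]
Because all weights are positive, (\ref{cluster}) implies ${\cal Z}_N\le z^{-N}\exp\sum_{j\le N}W_jz^j$ for every $z>0$. The choice $z=N^{-\omega-\eta_1}$ gives $\ln{\cal Z}_N\le(\omega+\eta_1)N\ln N+O(N)$. Letting $\eta_1\to0$ proves (\ref{F}) at these temperatures. The remaining cases follow because $F$ decreases with $T$ and $F\le E_N$.

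\emph{Value of $e_*$.} Write ${\cal E}={\cal K}-{\cal W}$, with ${\cal K}$ the gradient part. Optimizing over a common dilation gives $e_*=\sup{\cal W}^2/4{\cal K}$. Let $\rho=\int|u|^2$. The choice $u\propto{\rm sech}\,x$, $v\propto{\rm sech}^2x$ gives
\[
e_*\ge\left.\frac{45\pi^2\rho^3(1-\rho)}{4096\,(4+11\rho)}\right|_{\rho=0.7}>9.53\times10^{-4}.
\]
For an upper bound, we combine H\"older's inequality $\int|u^3v|\le\|u\|_5^3\|v\|_{5/2}$ with the sharp inequality of Sz.-Nagy \cite{Nagy},
\[
\|f\|_r^r\le S_r\|f\|_2^{(r+2)/2}\|f'\|_2^{(r-2)/2},
\]
which becomes an equality for $f={\rm sech}^{2/(r-2)}x$. Substituting this function gives $S_5<0.4763$ and $S_{5/2}<0.8460$. If $\sigma$ is the atomic share of ${\cal K}$, then
\[
\frac{{\cal W}^2}{4{\cal K}}\le\frac{S_5^{6/5}S_{5/2}^{4/5}}{36}\,\rho^{21/10}\left(\frac{1-\rho}3\right)^{9/10}(2\sigma)^{9/10}\,[6(1-\sigma)]^{1/10}.
\]
The maximum is at $\rho=0.7$, $\sigma=0.9$, so $e_*<9.58\times10^{-4}$.

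\emph{Heat capacity.} The free energy is concave in $T$, so the limit (\ref{F}) may be differentiated at $\theta\ne e_*$. Restore $m$ and $g$, and put $T_c=e_*mg^2N^2/\ln N$. The mean energy $F-T\partial_TF$, divided by $mg^2N^3$, tends to $-e_*$ below $T_c$ and to zero above it. In the sense of distributions in $T/T_c$,
\begin{equation}\label{CV}
\frac{C_V}{N\ln N}\to\delta\!\left(\frac T{T_c}-1\right).
\end{equation}
In particular, the mean of $C_V/N$ over $|T/T_c-1|<\eta$ is asymptotically $(\ln N)/2\eta$. Over any fixed interval of $T/T_c$ separated from one, it is $o(\ln N)$. The exact heat capacity is therefore non-monotonic for all large $N$. The latent heat under its peak equals, to leading order, the binding energy of the whole $N$-body droplet.

\section{Summary}

In conclusion, we have extended the exact virial expansion of the two-channel Bose gas with three-body interaction from the third order to all orders, for every $1\le d<2$. Each coefficient is a convergent series with a controlled remainder. The ring approximation underestimates every coefficient beyond the third. For $B_4$, its error is of order $g^4/T^2$ at high temperatures in one dimension, and is an exponentially large factor at low temperatures. The growth of $B_N$ makes the virial series divergent at every temperature.

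In one dimension, the free energy at any fixed temperature and density is $-e_*mg^2N^3$ to leading order. The positive compressibility and the trimer-dissociation maximum of Ref.~\cite{PP} can therefore refer only to a metastable gas. In equilibrium, the gas takes over at $T_c=e_*mg^2N^2/\ln N$ through a first-order transition. Our results require a finite $g$. They do not determine the lifetime of the metastable gas or the optimal constants in (\ref{growth}).

\appendix*
\section{Proof of Eq.~(\ref{key})}

We use the factorization of the interior-boundary-condition method \cite{LS}. Let $d=g=1$, $L\ge1/N$, $h=H_0+N^2$ and $K=K_0N^{10}$, with $K_0$ a large constant. Let $\Pi$ project on $h\le K^2$, and put
\[
G=(1-\Pi)h^{-1}A^\dagger,\qquad\phi=(1-G)\psi .
\]
Since $\Pi\phi=\Pi\psi$, expanding $\langle\phi,h\phi\rangle$ gives the identity
\begin{equation}\label{id}
\langle\psi,(H+N^2)\psi\rangle=\langle\phi,h\phi\rangle+\langle\psi,(\delta_aN_c-AG)\psi\rangle-2{\rm Re}\langle\psi,A\Pi\phi\rangle .
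\end{equation}

\emph{Norms.} At fixed $P$, counting lattice points in an ellipse gives
\begin{equation}\label{count}
L^{-2}\,\#\{(p_1,p_2):w\le E\}=\frac E{2\sqrt3\pi}+O(N\sqrt E+N^2).
\end{equation}
On symmetric wave functions, $A$ merges three given atoms, lowers $h$ by $w$, and carries a combinatorial factor smaller than $N^2$. For any function $f$, the Cauchy--Schwarz inequality gives
\[
\|Af(h)\|^2\le N^4\sup_{P,\,s\ge N^2}L^{-2}\sum_{p_1,p_2}f(w+s)^2 .
\]
The same argument applies to $A_Q$ with the sum restricted. With (\ref{count}) and $K_0$ large,
\begin{equation}\label{norms}
\|h^{1/8}G\|\le CN^2K^{-3/4}\le\tfrac12N^{-5},\qquad
\|A\Pi h^{-1/2}\|\le CN^2\sqrt{\ln K},\qquad\|A_Q\|\le CQN^3 .
\end{equation}
In particular, $\|G\|\le N^{-5}/2$, $\|\psi\|\le2\|\phi\|$ and $\|h^{1/8}\psi\|\le2\|h^{1/8}\phi\|$.

\emph{Second term of (\ref{id}).} Bring $AG$ to normal order. The term with all three atom operators contracted is diagonal. Together with the detuning, it contributes for each trimer
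\[
\left[\delta_a-\frac1{6L^2}\sum_{p_1,p_2}\frac{e^{-2aw}}{w+N^2}\right]
+\frac1{6L^2}\sum_{p_1,p_2}e^{-2aw}\left[\frac1{w+N^2}-\frac{\Theta(w+h-K^2)}{w+h}\right].
\]
By (\ref{count}) and summation by parts, the first part is $O(\ln2N)$ and the second is $O(\ln h+\ln K)$, uniformly in $a$. The total over the trimers is thus at most $CNh^{1/4}$ in modulus.

Each remaining term acts on one trimer and at most three atoms, and has a combinatorial factor of at most $CN^4$. We hold the spectator momenta and the conserved momenta fixed. With zero or one contraction, the kernel is bounded by
\[
CL^{-2}\left(K^2+|q|^2+|q'|^2\right)^{-1},
\]
where $q,q'\in(2\pi\mathbb Z/L)^2$ are the momenta of two absorbed and two emitted atoms. (With no contraction, we fix the momenta of the trimer and of the absorbed triple, which the operator simply exchanges.) With two contractions, the loop sum leaves the bound $CL^{-1}(K^2+q^2+q'^2)^{-1/2}$, with scalar $q,q'$.

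Multiply these kernels by $h^{-1/8}$ on both sides, and use $h\ge N^2+|q|^2/2$ and its analog for $q'$. Since $1/L\le N$, the sums are bounded by constant multiples of integrals. For $r=2$ and $r=1$, respectively, the squared Hilbert--Schmidt norms are at most
\[
C\int\frac{d^rq\,d^rq'}{(K^2+|q|^2+|q'|^2)^r\,|q|^{1/2}|q'|^{1/2}}\le\frac CK .
\]
The weighted operators thus have norm at most $CN^4K^{-1/2}\le C$. Altogether,
\begin{equation}\label{second}
\left|\langle\psi,(\delta_aN_c-AG)\psi\rangle\right|\le CN\|h^{1/8}\phi\|^2\le Q^{-1}\langle\phi,h\phi\rangle+C_QN^{4/3}\|\phi\|^2 .
\end{equation}

\emph{Third term of (\ref{id}).} We write
\[
\langle\psi,A\Pi\phi\rangle-\langle\phi,A_Q\phi\rangle
=\langle G\psi,A\Pi\phi\rangle-\langle\phi,A_Q(1-\Pi)\phi\rangle+\langle\phi,(A-A_Q)\Pi\phi\rangle .
\]
By (\ref{norms}) and $\|(1-\Pi)\phi\|\le K^{-1}\|h^{1/2}\phi\|$, the first two terms on the right are at most $C_Q\|\phi\|\,\|h^{1/2}\phi\|$ in modulus.

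In the last term, split $A-A_Q$ into pieces $A^{(\Lambda)}$ in which the largest of the four momentum moduli lies in $(\Lambda,2\Lambda]$, with $\Lambda=QN,2QN,4QN,\dots$. Because of $\Pi$, only $O(\ln2N)$ pieces contribute. Call a particle fast if its momentum exceeds $\Lambda/3$ in modulus. The number of fast particles obeys $n_\Lambda\le54H_0/\Lambda^2$. By momentum conservation, at least two of the four legs of $A^{(\Lambda)}$ are fast.

Let $\chi,\chi'$ be normalized states with $n_\Lambda=j,j'$. Only $|j-j'|\le3$ contributes, and
\[
|\langle\chi',A^{(\Lambda)}\chi\rangle|\le\frac1L\sum\|c_P\chi'\|\,\|b_{p_1}b_{p_2}b_{p_3}\chi\| .
\]
Each $P$ occurs in at most $C(\Lambda L)^2$ terms. If the trimer and an atom are fast, the sums of squares of the two norms are at most $C(\Lambda L)^2j'$ and $3jN^2$. If two atoms are fast, they are at most $C(\Lambda L)^2N$ and $3j^2N$. In both cases, the Cauchy--Schwarz inequality gives the bound $CN\Lambda\sqrt{j(j'+3)}$. Summing over $j,j'$, we obtain
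\[
|\langle\phi,A^{(\Lambda)}\Pi\phi\rangle|\le CN\Lambda\,\|(n_\Lambda+3)^{1/2}\phi\|\,\|n_\Lambda^{1/2}\phi\|
\le CN\left(\|\phi\|+\Lambda^{-1}\|H_0^{1/2}\phi\|\right)\|H_0^{1/2}\phi\| .
\]
The sum over $\Lambda$ is at most
\[
CN\ln(2N)\,\|\phi\|\,\|H_0^{1/2}\phi\|+\frac CQ\langle\phi,H_0\phi\rangle .
\]
We insert these estimates and (\ref{second}) into (\ref{id}), and apply $XY\le X^2/Q+QY^2$ to the mixed products. The shift by $N^2$ adds only $O(N^2)\|\phi\|^2$. This proves (\ref{key}).

\end{document}
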